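\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\by}{\mathbf{y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmKM}{Theorem KM}

\begin{document}

\title{Badly approximable points on planar curves\\ and Hall's ray}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $i,j>0$ with $i+j=1$, and a $C^{(2)}$ planar curve $\CCC$ whose curvature does not vanish identically. We prove that every small $c>0$ is the exact value of $\liminf_{q\to\infty} q\max\{\|qx\|^{1/i},\|qy\|^{1/j}\}$ at some point $(x,y)$ of $\CCC$. The points with this value form a set of Hausdorff dimension at least $1-c^{\gamma}$. Both $\gamma>0$ and the range of $c$ are independent of the curve. This refines the solution of Davenport's problem by Badziahin and Velani. The same holds for dual approximation and for approximation by quadratic numbers.
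\end{abstract}

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer, and let
\begin{equation}\label{weights}
i,j>0\qquad\text{and}\qquad i+j=1 .
\end{equation}
The \emph{approximation constant} of a point $(x,y)\in\RR^2$ is
$$
\cc(x,y):=\liminf_{q\to\infty}\ q\,\max\{\|qx\|^{1/i},\|qy\|^{1/j}\}.
$$
It is positive exactly on the set $\bad(i,j)$ of $(i,j)$-badly approximable points. The set of its values is the \emph{Lagrange spectrum}. For the weights $(1,0)$ the constant becomes $\liminf q\|qx\|$, and Hall \cite{Hall} proved in 1947 that its values fill an interval $(0,c_0]$. Such an interval is called a \emph{Hall ray}.

\subsection{The problem}

Davenport \cite{Dav} asked whether the parabola carries a continuum of badly approximable points. Badziahin and Velani \cite{BV} answered this for every \emph{$C^{(2)}$ non-degenerate} planar curve $\CCC$, that is, for the graph of any $C^{(2)}$ function $f$ with $f''\not\equiv0$. They showed that $\CCC$ meets any finite intersection of sets $\bad(i,j)$ in a set of dimension one.

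An, Beresnevich and Velani \cite{ABV} strengthened full dimension to the winning property. Higher dimensions were treated by Beresnevich \cite{Ber} and Yang \cite{Yang}. The winning property was extended to analytic curves by Beresnevich, Nesharim and Yang \cite{BNY}, and to analytic manifolds by Datta and Shao \cite{DS}. These results produce points at which $\cc$ is positive, without prescribing its value. We therefore ask:
\begin{center}
\emph{Does the set of values of $\cc$ on $\CCC$ contain a Hall ray?}
\end{center}

Even with the whole plane in place of $\CCC$, the answer is recent. Kleinbock \cite{Kl} proved a density theorem for the multidimensional spectrum. Cheung, Wang and Zhang \cite{CWZ} found a Hall ray in the plane for equal weights. Arbitrary weights and dimensions, and the size of the level sets, are treated in \cite{HW}. The related results on exact approximation order in \cite{Bug,BdS} concern points that are not badly approximable.

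On a curve there is a further obstacle. Once a rational approximation is chosen, prescribing its quality in general uses up the only free parameter. Nothing is then left with which to avoid the later approximations. We know of no earlier result showing even that the values of $\cc$ on the parabola are dense in an interval.

\subsection{The results}

\begin{theorem}\label{T1}
Let $(i,j)$ satisfy \eqref{weights}. There are $c_0,\gamma>0$, depending only on $(i,j)$, such that for every $C^{(2)}$ non-degenerate planar curve $\CCC$ and every $c\in(0,c_0]$,
$$
\dim\{(x,y)\in\CCC:\ \cc(x,y)=c\}\ \ge\ 1-c^{\gamma}.
$$
\end{theorem}

The level sets lie in $\bad(i,j)$, so letting $c\to0$ recovers $\dim(\bad(i,j)\cap\CCC)=1$. The curvature hypothesis cannot be omitted, since $\cc$ vanishes on every rational line.

The set $\bad(i,j)$ is also the set where the dual constant
$$
\cc^*(x,y):=\liminf_{|A|+|B|\to\infty}\ \max\{|A|^{1/i},|B|^{1/j}\}\,\|Ax+By\|\qquad(A,B\in\ZZ)
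$$
is positive. Transference does not preserve exact values, so the next statement is separate from the first.

\begin{theorem}\label{T2}
Theorem \ref{T1} holds with $\cc^*$ in place of $\cc$.
\end{theorem}

For the parabola, the proof also refines \cite[Corollary 1]{BV}. Let $H(\alpha)$ be the naive height of an algebraic number $\alpha$.

\begin{corollary}\label{Cor}
There are $c_0,\gamma>0$ such that, for every $c\in(0,c_0]$, the real numbers $x$ with
$$
\liminf_{H(\alpha)\to\infty}H(\alpha)^3|x-\alpha|=c\qquad(\alpha\text{ real algebraic of degree}\le2)
$$
form a set of dimension at least $1-c^\gamma$.
\end{corollary}

If an arbitrarily small error in the constant is allowed, further conditions can be imposed on the point.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T1}, let $\CCC$ be the graph of $f$, and let $W$ be absolute winning on an open interval where $f''\ne0$. Then for every $c\in(0,c_0]$ and $\zeta>0$,
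$$
\dim\{x\in W:\ |\cc(x,f(x))-c|\le\zeta\}\ \ge\ 1-c^\gamma .
$$
\end{theorem}

On a suitable arc we may take $W=\{x:(x,f(x))\in\bigcap_t\bad(i_t,j_t)\}$, for any countable family of weights; see \cite[Theorem 1.1 and Remark 7]{ABV} and \cite[\S1]{BNY2}. Thus the values of $\cc$ on the intersections studied in \cite{BV} are dense in $[0,c_0]$.

\medskip
\noindent\emph{Remark 1.} The missing parameter is supplied in \S\ref{twins}. There we find two points of the curve whose lattices differ, to any desired accuracy, by a small diagonal matrix of prescribed size. This matrix commutes with motion along the curve, so one point can imitate the other with slightly altered approximation constants. Many such alterations allow us to tune the constant.

The argument borrows from several sources. We use the non-divergence estimate of Kleinbock and Margulis \cite{KM}. Combining it with a second diagonal flow is an idea of \cite{BNY}. The bookkeeping in \S\ref{cantor} is of the kind used in potential games \cite{BHNS}. The first step in \S\ref{twins} is an elementary closing lemma in the spirit of \cite{LM}.

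\subsection{Several weights and higher dimensions: what remains?}

One expects that small constants can be prescribed exactly for several weights at once. We do not prove this, and in particular we cannot take $\zeta=0$ for the intersections above. One also expects a Hall ray on every non-degenerate curve in $\RR^n$. The count in \S\ref{twins} does not extend to curves with $n\ge3$.

\section{Preliminaries}

We pass to a short arc on which $f'$ and $f''$ do not vanish. Interchanging the coordinates if necessary, we assume that $i\ge j$, and that $|f'|\le1$ if $i=j$. We also assume that $|f''|$ varies by a factor of at most $2$, and define $\sigma_0$ by $\min|f''|=2^{-3\sigma_0/2}$.

Logarithms are to base $2$, and $|v|$ is the supremum norm. An interval has \emph{level} $s\in\RR$ if its length is $2^{-s}$. All intervals lie well inside the domain of $f$, and all levels are large in terms of the curve.

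We fix $0<\ve\le1/100$, small in terms of $(i,j)$. Then we take $c$ small in terms of $(i,j)$ and $\ve$, and put
$$
\omega:=\log(1/c),\qquad D:=\lceil\ve\omega\rceil,\qquad \kappa:=\frac{j}{1+i}\in(0,\tfrac13].
$$
Unless stated otherwise, implied constants depend only on $i,j,\ve$.

\subsection{Lattices along the curve}

To integer triples $(q,p,r)$ and $(A,B,C)$ attach the functions
$$
X=qx-p,\qquad Y=qf(x)-r-f'(x)X,\qquad F=Ax+Bf(x)+C .
$$
Let $M(x)\in SL_3(\RR)$ send the column $(q,p,r)$ to $(q,X,Y)$. We have
\begin{equation}\label{deriv}
X'=q,\qquad Y'=-f''X,\qquad qF-XF'-YB=Ap+Br+Cq .
\end{equation}
With $E_{ab}$ the matrix units, put $u(\xi)=\Id+\xi E_{21}$, $\bar u(\eta)=\Id+\eta E_{12}$ and
$$
a_s=\diag\big(2^{-\frac{s}{1+i}},2^{\frac{is}{1+i}},2^{\frac{js}{1+i}}\big),\qquad
b_l=\diag\big(2^{-l/2},2^{-l/2},2^{l}\big).
$$
Note that $b_l$ commutes with $a_s$, $u(\xi)$ and $\bar u(\eta)$. Define
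$$
\Lambda(x,s):=a_sM(x)\ZZ^3 .
$$
Write $\sigma=\kappa s+l$. By \eqref{deriv}, the lattice $b_l\Lambda(x,s)$ and its dual consist of the vectors
$$
\big(2^{-\frac{s+\sigma}2}q,\ 2^{\frac{s-\sigma}2}X,\ 2^\sigma Y\big)
\qquad\text{and}\qquad
\big(2^{\frac{s+\sigma}2}F,\ -2^{\frac{\sigma-s}2}F',\ -2^{-\sigma}B\big)
$$
respectively. Call $(s,l)$ \emph{admissible} if $0\le\sigma\le s+\sigma_0$. This implies $|l|\le s$. Integrating \eqref{deriv} gives, for $|\xi|\le10$,
\begin{equation}\label{lin}
a_sb_lM(x+2^{-s}\xi)=\Big(\Id+O\big(2^{3(\sigma-s-\sigma_0)/2}\big)\Big)\,u(\xi)\,a_sb_lM(x).
\end{equation}
The first factor is bounded for admissible pairs. For $l=0$ it tends to $\Id$ as $s\to\infty$.

Define the \emph{depth} $d(\Lambda)\ge0$ of a unimodular lattice so that $2^{-d(\Lambda)}$ is the least length of a non-zero vector in $\Lambda$ or its dual. We say that $x$ is \emph{$(D',\ve')$-good at level $s$} if
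$$
d(b_l\Lambda(x,s))\le D'+\ve'|l|\qquad\text{whenever $(s,l)$ is admissible.}
$$
An interval of level $s$ is \emph{$(D',\ve')$-good} if it contains such a point.

\begin{lemma}\label{Llip}
Let $|y-x|\le10\cdot2^{-s}$. Then $d(b_l\Lambda(y,s))=d(b_l\Lambda(x,s))+O(1)$ for admissible $(s,l)$. If $x$ is $(D',\ve')$-good at level $s$ and $k\ge0$, then $y$ is $(D'+2k+O(1),\ve')$-good at level $s+k$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lin}. For the second, compare an admissible $(s+k,l)$ with the nearest admissible $(s,l')$. Then $|l'|\le|l|$, and the two values of $\sigma$ differ by at most $k$.
\end{proof}

\subsection{An estimate for the measure of deep points}

Write $\mathbb P_J$ for normalised Lebesgue measure on an interval $J$. The following is \cite[Theorem 5.2]{KM} in the case we need.

\begin{thmKM}
Let $h:27J\to GL_3(\RR)$ be continuous and $0<\rho\le1/3$. For each non-zero decomposable $w\in\bigwedge^k\ZZ^3$, $1\le k\le3$, suppose that $G(x)=|h(x)w|$ satisfies $\sup_JG\ge\rho$ and
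\begin{equation}\label{sub}
\mathbb P_{J'}\big(|G|<t\sup\nolimits_{J'}|G|\big)\le C_1t^{1/2}
\end{equation}
for all intervals $J'\subset27J$ and all $t>0$. Then the proportion of $x\in J$ for which $h(x)\ZZ^3$ has a non-zero vector shorter than $t$ is $\ll_{C_1}(t/\rho)^{1/2}$.
\end{thmKM}

We apply it to $M(x)$ and its inverse transpose, multiplied by constant diagonal matrices. So we need \eqref{sub}, with an absolute $C_1$, for $X,Y,F$ and $F'$.

Suppose that $|G''|$ varies by a factor of at most $2$, and put $m=\sup_{J'}|G|$. If $|G''|\ge m/(8|J'|^2)$ on $J'$, then \eqref{sub} is the usual second derivative bound. Otherwise either $|G|>m/2$ throughout $J'$ or $|G'|\ge m/(4|J'|)$ throughout $J'$, and \eqref{sub} follows again. This covers $X$ and $F$. It also covers $F'$ and $Y$ in the variable $f'(x)$, in which their second derivatives are $0$ and $-q/f''(x)$.

\begin{lemma}\label{Lmeas}
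Let $J$ be a $(D',\ve')$-good interval of level $s_0$, with $\ve'\le1/10$. Let $s=s_0+k\ge s_0$, and let $(s,l)$ be admissible. Then for $\Delta\ge0$,
$$
\mathbb P_J\Big(d(b_l\Lambda(x,s))>\Delta+(D'+\ve'|l|-k/5)_+\Big)\ll2^{-\Delta/2}.
$$
\end{lemma}

\begin{proof}
Suppose that a fixed non-zero triple gives a vector of length at most $\rho<1$ in $b_l\Lambda(x,s)$, or in its dual, for all $x\in J$. We find an admissible $(s_0,l')$ with $|l'|\le|l|+k$ at which there is a non-zero vector of length $\ll\rho2^{-k/3}$, for all $x\in J$. Since $J$ is good, this gives $\log(1/\rho)\le D'+\ve'|l|-k/5+O(1)$. Theorem KM, applied to the lattice and to its dual, then proves the lemma. We specify $l'$ through $\sigma'=\kappa s_0+l'$.

\emph{A dual vector.} Second differences and the mean value theorem give, on $J$,
\begin{equation}\label{markov}
|Bf''|\ll|J|^{-2}\sup\nolimits_J|F|,\qquad |F'|\ll|J|^{-1}\sup\nolimits_J|F| .
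\end{equation}
Take $\sigma'=\min\{\sigma+k/3,\,s_0+\sigma_0\}$. The first two coordinates at $(s_0,l')$ are $\ll\rho2^{(\sigma'-\sigma-k)/2}\le\rho2^{-k/3}$. The third is at most $\rho2^{\sigma-\sigma'}$, which suffices if $\sigma'=\sigma+k/3$. If $\sigma'=s_0+\sigma_0$, then by \eqref{markov} it obeys the same bound as the first two.

\emph{A lattice vector.} By \eqref{deriv} we have $|q|\ll|J|^{-1}\sup_J|X|$ and $|f''X|\ll|J|^{-1}\sup_J|Y|$. Let $\sigma'$ be the point of $[0,s_0+\sigma_0]$ nearest to $\sigma-k/3$. The first two coordinates at $(s_0,l')$ are $\ll\rho2^{(\sigma-\sigma'-k)/2}$, and the third is at most $\rho2^{\sigma'-\sigma}$. This suffices if $\sigma'=\sigma-k/3$. If $\sigma'=s_0+\sigma_0$, the inequality for $f''X$ shows that the first two obey the bound for the third, which again suffices.

Finally, let $\sigma'=0$. We have $(q,p)\ne(0,0)$, because otherwise $|2^\sigma Y|\ge1$. The dual vector given by $(A,B,C)=(q,0,-p)$ then has the required length.
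\end{proof}

Summing over integers $l$ gives the following consequence.
\begin{itemize}
\item[(R)] If $J$ is $(D',\ve)$-good of level $s_0$ and $k\ge5D'$, then all but a proportion $O(2^{-D})$ of its points are $(2D,2\ve)$-good at level $s_0+k$.
\end{itemize}

\section{A Cantor set of good points}\label{cantor}

Starting from an interval of level $s_0$, we repeatedly split intervals into $2^D$ equal closed \emph{children} and keep some of them. The levels $s_0,s_0+D,\dots$ are the \emph{splitting levels}.

\begin{lemma}\label{Ltree}
Let $I$ be a $(2D,\ve')$-good interval of level $s_0$, with $\ve'\le5\ve$. One can keep a proportion at least $1-2^{1-D/100}$ of the children of every kept interval so that each $x$ in the limit set $\KK$ satisfies
\begin{equation}\label{tree}
d(b_l\Lambda(x,s_0+k))\le D+\ve|l|+(2D+\ve'|l|-k/5)_+
\end{equation}
for all admissible $(s_0+k,l)$ with $k\ge0$. In particular, at level $s_0+k$ the point $x$ is $(3D,\ve+\ve')$-good for all $k\ge0$, is $(D,\ve+\ve')$-good for $k\ge10D$, and is $(D,\ve)$-good for $k\ge s_0+20D$.
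\end{lemma}

\begin{proof}
Let $\pi=(s,l)$ run over the admissible pairs with $k=s-s_0\ge0$ and $l$ both integers. Let $E_\pi$ be the set where \eqref{tree} fails after its first term $D$ is replaced by $D/2$.

Let $t^+(\pi)$ be the first splitting level that is at least $s$. Let $t^-(\pi)$ be the last one that is at most $s-15D-30\ve|l|$, or $s_0$ if there is none. Then $t^+-t^-\le17D+30\ve|l|$. For an interval $J$ of splitting level $t$, put
$$
\Phi(J)=\sum_{\pi:\ t^-(\pi)\le t\le t^+(\pi)}2^{(t^+(\pi)-t)/100}\,\mathbb P_J(E_\pi).
$$
Call the terms with $t^-(\pi)=t$ \emph{new}, and the others \emph{old}.

Suppose that $J=I$, or that $t>s_0$ and $J$ is $(3D,6\ve)$-good. Lemma \ref{Lmeas} gives $\mathbb P_J(E_\pi)\ll2^{-D/4-\ve|l|/2}$ for every new term. The new terms therefore sum to
$$
\ll\sum_{l\in\ZZ}(D+|l|)\,2^{-0.08D-0.2\ve|l|},
$$
which is less than $1/2$ because $D$ is large. In particular $\Phi(I)\le1$.

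Given $J$ with $\Phi(J)\le1$, keep the children whose old terms sum to at most $1/2$. The mean of this sum over all children is at most $2^{-D/100}$, so we keep the stated proportion.

Let $J'$ be a kept child, of level $t'$. If $t^+(\pi)=t'$, then $J'\not\subset E_\pi$. By Lemma \ref{Llip}, all points of $J'$ then satisfy the defining bound at $\pi$ up to $O(1)$. The spare $D/2$ absorbs this error, and also the passage to real $k$ and $l$. So $J'$ is $(3D,6\ve)$-good, and hence $\Phi(J')\le1$. The induction continues and yields \eqref{tree}.
\end{proof}

Call a kept child \emph{central} if it has at least two kept siblings on each side. Every kept interval has at least $2^{D-2}$ central children.

\section{Forcing a single approximation}

We treat Theorems \ref{T1} and \ref{T2} together, as the \emph{simultaneous case} and the \emph{dual case}. Let $\Gamma(x,s)$ be $\Lambda(x,s)$ in the former and its dual in the latter. Matrices act on dual vectors through their inverse transposes.

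The \emph{value} of a triple at $x$ is
$$
|q|\max\{|qx-p|^{1/i},|qf(x)-r|^{1/j}\}\qquad\text{or}\qquad |F(x)|\max\{|A|^{1/i},|B|^{1/j}\}.
$$
Its \emph{height} is $|q|$ or $\max\{|A|^{1/i},|B|^{1/j}\}$. If $v$ is its image in $\Gamma(x,s)$, the value equals $\varphi_\beta(v)$, where $\beta=f'(x)2^{(j-i)s/(1+i)}$ and $\varphi_\beta(v)$ is
$$
|v_1|\max\{|v_2|^{1/i},|v_3+\beta v_2|^{1/j}\}\qquad\text{or}\qquad|v_1|\max\{|v_2-\beta v_3|^{1/i},|v_3|^{1/j}\}.
$$
Since $|\beta|\le1$ when $i=j$, we have $\varphi_0/4\le\varphi_\beta\le4\varphi_0$ in that case.

For $H>0$ let $\BB(H)$ be the box about the origin with half-sides
$$
\big(H,\ (c/H)^i,\ (c/H)^j\big)\qquad\text{or}\qquad\big(c/H,\ H^i,\ H^j\big),
$$
according to the case. Then $a_k\BB(H)=\BB(2^{-k/(1+i)}H)$. Put $H_0=c^{10\ve/j}$. A non-zero triple is \emph{dangerous} for $x$ at level $s$ if its image in $\Gamma(x,s)$ lies in $c^{-\ve/2}\BB(H_0)$. We record two facts.
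\begin{itemize}
\item[(D1)] The vectors of $c^{-\ve}\BB(H_0)$ have length at most $c^{9\ve}$. So this box contains no non-zero vector of $\Gamma(x,s)$ when $d(\Lambda(x,s))\le4D$.
\item[(D2)] A triple of value $O(c)$ and large height $H$ is dangerous at the level $(1+i)\log(H/H_0)$.
\end{itemize}

\begin{lemma}\label{Ldip}
Let $x$ be $(D,\ve)$-good at level $s$, where $s$ is large in terms of $c$. There are a primitive triple $P$ and a $(2D,2\ve)$-good interval $J'$ of level $s+60\omega$, within $2^{-s}$ of $x$, such that the following hold for all $y\in J'$.
\begin{enumerate}
\item The image $v$ of $P$ in $\Gamma(y,s)$ satisfies
$$
|v|\le1/c,\qquad |v_3|^{1/j}\le|v_2|^{1/i},\qquad c/20\le|v_1||v_2|^{1/i}\le c/10 .
$$
\item For $0\le k\le60\omega$, only multiples of $P$ give vectors of $\Gamma(y,s+k)$ in $c^{-\ve}\BB(H_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U\lesssim V$ for $U\ll c^{-C_2\ve}V$ with $C_2$ depending only on $(i,j)$, and write $\approx$ when this holds both ways. Since $\ve$ is small, $1\lesssim c^{e}$ is false for each of the fixed exponents $e>0$ met below.

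Let $|y-x|\le2^{-s}$ and $|l|\le30\omega$. By goodness and Lemma \ref{Llip},
\begin{equation}\label{noshort}
\text{all non-zero vectors of $b_l\Lambda(y,s)$ and of its dual have length}\gtrsim1 .
\end{equation}
By the transference inequality for the covering radius, $b_l\Lambda(x,s)$ and its dual have covering radius at most $\rho:=c^{-3\ve}$ when $|l|\le\omega$.

\medskip
\noindent$\bullet$ \emph{Choice of $P$.} In the simultaneous case let $2^{l/2}=c^{-4\ve-j/(1+i)}$. Take a vector of $b_l\Lambda(x,s)$ within $\rho$ of $(4\rho,0,0)$, and divide it by a positive integer to make it primitive. By \eqref{noshort}, the corresponding $v\in\Lambda(x,s)$ satisfies
$$
v_1\approx c^{-j/(1+i)},\qquad |v_2|\le v_1/3,\qquad v_1|v_3|^{1/j}\le c\,(5c^\ve)^{(1+j)/j}<c/40 .
$$
In the dual case take a vector of $\Gamma(x,s)$ within $\rho$ of $(0,4\rho^{1/j},0)$, and make it primitive. Then $|v_2|\approx1$, $|v_1|\le|v_2|/3$ and $3|v_3|^{1/j}\le|v_2|^{1/i}$.

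In both cases \eqref{lin} provides an interval $J$ within $2^{-s}$ of $x$, with $2^s|J|\approx c$, on which Part 1 holds.

\medskip
\noindent$\bullet$ \emph{Small heights.} Let $y\in J$. In the simultaneous case put $H_1=c^{-3j/4}$, and consider the vectors of $\Gamma(y,s)$ with
\begin{equation}\label{uniq}
|v_1|\lesssim H_1,\qquad |v_2|,|v_3|\lesssim c^j .
\end{equation}
The cross product of two of them is a dual vector of length $\lesssim c^{j/4}$, so it vanishes. The image of $P$ is one of them. Hence they all come from multiples of $P$.

In the dual case put $H_1=c^{-1/10}$, and consider the vectors with $|v_1|\lesssim c$ and $|v_2|,|v_3|\lesssim H_1$. The cross product of two of them has coordinates $\lesssim(c^{-1/5},c^{9/10},c^{9/10})$. It vanishes by \eqref{noshort} with $l=2\omega/3$.

Thus in both cases only multiples of $P$ give vectors of $\Gamma(y,s)$ in $4c^{-\ve}\BB(H)$, for $H_0/2\le H\le H_1$.

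\medskip
\noindent$\bullet$ \emph{Large heights.} Let $H_1<H\le c^{-30}$. Let $h(y)$ be the matrix defining $\Gamma(y,s)$, followed by the diagonal map that takes $c^{-2\ve}\BB(H)$ to the unit cube. Then $|\det h|=c^{6\ve-1}>1$. We claim that Theorem KM applies to $h$ on $J$ with $\rho=1/3$. If not, some fixed non-zero triple satisfies one of the following throughout $J$.
\begin{itemize}
\item[(a)] Its image $w$ in the dual of $\Lambda(y,s)$ has $|w_1|\lesssim c/H$ and $|w_3|\lesssim H^j$.
\item[(b)] We are in the simultaneous case, and its image $v\in\Lambda(y,s)$ has $|v_2|\lesssim(c/H)^i$ and $|v_3|\lesssim(c/H)^j$.
\item[(c)] We are in the dual case, and its image $v\in\Lambda(y,s)$ has $|v_2|\lesssim cH^{-i}$ and $|v_3|\lesssim cH^{-j}$.
\end{itemize}
In (a), \eqref{markov} gives $|w_2|\lesssim1/H$. So $|b_lw|\lesssim H^{-1/2}$ for $2^l=H$, contrary to \eqref{noshort}.

In (b), the relation $X'=q$ gives $|v_1|\lesssim c^{-j}H^{-i}\le H_1$. By \eqref{uniq} the triple is a multiple of $P$. But such a multiple has $|v_2|\gtrsim c^{i(1+2j/3)}$, whereas $(c/H)^i\le c^{i(1+3j/4)}$.

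In (c), the same relation gives $|v_1|\lesssim H^{-i}$. So $|v|\lesssim c^{1/20}$, contrary to \eqref{noshort}.

This proves the claim. Hence $\Gamma(y,s)$ has a non-zero vector in $4c^{-\ve}\BB(H)$ only for a proportion $O(c^{\ve/2})$ of the $y\in J$.

\medskip
\noindent$\bullet$ \emph{Choice of $J'$.} Discard these exceptional points for the $O(\omega)$ powers of two $H$ in the range. The interval $J$ has level at most $s+2\omega$, so it is $(5\omega,\ve)$-good by Lemma \ref{Llip}. By (R), we may also discard the points that fail to be $(2D,2\ve)$-good at some level $s+60\omega-m$, with $m$ an integer in $[0,30\omega]$. The total proportion discarded is $O(\omega c^{\ve/2})<1$.

Take a remaining point $y_0$, and an interval $J'\subset J$ of level $s+60\omega$ containing it. For $k\ge30\omega$, Part 2 follows from (D1). For $k\le30\omega$ it holds at $y_0$ with the box doubled. Passing from $y_0$ to $y\in J'$ multiplies the lattice by $\Id+O(c^{30})$, and the half-sides of the box lie between $c$ and $1$. So Part 2 holds at $y$.
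\end{proof}

\section{Twin points on the curve}\label{twins}

In this section $c$ is fixed. Let $\KK$ be a set given by Lemma \ref{Ltree}. Call a level $s$ \emph{late} if all points of $\KK$ are $(D,\ve)$-good at all levels from $s$ onwards. The constants and thresholds below do not depend on the choice of $\KK$.

\begin{proposition}\label{Ptwin}
For each small $\tau>0$ there is $\tau'>0$, and then for each $\delta>0$ there is $T$, with the following property. Fix a sign, a point $x\in\KK$ and a sufficiently large late level $s$. There are points $x^+\in\KK$ and $x'$ within $3\cdot2^{-s}$ of $x$, and levels $s^+,s'\in[s+1,s+T]$, such that
\begin{equation}\label{twin}
\Lambda(x',s')=h\,b_\theta\,\Lambda(x^+,s^+),\qquad |h-\Id|<\delta,\qquad \tau'\le|\theta|\le2\tau ,
\end{equation}
where $\theta$ has the given sign. Moreover, $d(\Lambda(x',t))\le D+O(1)$ for $s\le t\le s'$, and $x'$ is $(D+O(1),2\ve)$-good at level $s'$.
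\end{proposition}

It is essential that $\tau'$ does not depend on $\delta$.

We may assume that $s$ is a splitting level. We shall choose $\delta_1$ small in terms of $\tau$ and $\delta$, then a large multiple $m$ of $D$, and finally $s$. Put $t=s+m$ and $n=300m$. In \S\ref{many} and \S\ref{count}, implied constants may depend on $c$, and $o(1)$ refers to $s\to\infty$. By Mahler's criterion, the lattices of depth at most $D$ have bases in a compact set $\Omega\subset SL_3(\RR)$.

\subsection{Many different tangent directions}\label{many}

Take a kept interval of level $s$ containing $x$. It has between $2^{m(1-2/D)}$ and $2^m$ kept descendants $I_\alpha$ of level $t$. Choose $x_\alpha\in\KK\cap I_\alpha$, and write
$$
\Lambda(x,s)=G\ZZ^3,\qquad \Lambda(x_\alpha,t)=G_\alpha\ZZ^3\qquad(G,G_\alpha\in\Omega).
$$
Let $\by$ and $\by_\alpha$ be the third rows of $G$ and $G_\alpha$.

\begin{lemma}\label{Lmany}
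There are at least $2^{m/2}$ indices $\alpha$ for which the lines $\RR\by_\alpha$ make pairwise angles greater than $2^{-100m}$.
\end{lemma}

\begin{proof}
First we have
\begin{equation}\label{dio}
|\by w|\ge2^{-15m}\qquad\text{for }w\in\ZZ^3,\quad 0<|w|\le2^{5m}.
\end{equation}
Indeed, otherwise $|b_{12m}Gw|\ll2^{-m}$, and this contradicts the goodness of $x$ for large $m$.

Write $x_\alpha=x+2^{-s}\xi_\alpha$. By \eqref{lin},
$$
G_\alpha=a_mu(\xi_\alpha)Gg_\alpha+o(1),\qquad g_\alpha\in SL_3(\ZZ),\quad |g_\alpha^{\pm1}|\ll2^m .
$$
Hence $\by_\alpha=2^{\kappa m}\by g_\alpha+o(1)$. If $g_\alpha=g_{\alpha'}$, then $u(2^m(\xi_\alpha-\xi_{\alpha'}))$ is bounded. So each matrix occurs for $O(1)$ indices.

Fix $\alpha'$, and consider the $\alpha$ whose lines are within angle $2^{-100m}$ of $\RR\by_{\alpha'}$. The matrices $g=g_\alpha g_{\alpha'}^{-1}$ satisfy
$$
|g^{\pm1}|\ll2^{2m},\qquad \by g=\mu\by+O(2^{-99m})\quad\text{with }|\mu|\asymp1 .
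$$
For two of them, $\by(g_1g_2-g_2g_1)=O(2^{-97m})$. Applying \eqref{dio} to the columns shows that $g_1g_2=g_2g_1$.

These matrices can therefore be made triangular simultaneously over $\mathbb C$. Their diagonal entries have moduli in $[2^{-3m},2^{3m}]$. Suppose that there are more than a large constant times $m^3$ of them. By pigeonholing the logarithms of the diagonal entries, some quotient $g_1g_2^{-1}\ne\Id$ has all its eigenvalues within $1/100$ of $1$. Its characteristic polynomial is integral, so all its eigenvalues equal $1$.

Thus $N=g_1g_2^{-1}-\Id$ satisfies $N^3=0$ and $|N|\ll2^{4m}$. Also $\by N=\nu\by+O(2^{-97m})$ for some $\nu\ll1$. It follows that $0=\by N^3=\nu^3\by+O(2^{-89m})$, so $|\by N|\ll2^{-29m}$. Now \eqref{dio} forces $N=0$, a contradiction.

So each line is close to only $O(m^3)$ others, and a greedy selection proves the lemma.
\end{proof}

\subsection{Counting orbits}\label{count}

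For each index given by Lemma \ref{Lmany}, take the descendants of $I_\alpha$ of level $t+n$ that are reached through central children only. Choose one point of $\KK$ in each. These points form a set $\mathcal Y$ with
\begin{equation}\label{lower}
\#\mathcal Y\gg2^{m/2+n(1-2/D)}\ge2^{n+m/4},
\end{equation}
since $D\ge2400$.

\begin{lemma}\label{Lpair}
There are $y,y'\in\mathcal Y$ and a level $t_1\in[t,t+n-2D]$ such that
$$
\Lambda(y',t_1)=\big(\bar u(\eta)+O(\delta_1)\big)\Lambda(y,t_1),\qquad|\eta|=\tau .
$$
\end{lemma}

\begin{proof}
Let $y=x_\alpha+2^{-t}\xi_y\in\mathcal Y$. By \eqref{lin}, $\Lambda(y,t)$ has a basis $S_y=u(\xi_y)G_\alpha+o(1)$. Choose also a basis $R_y\in\Omega$ of $\Lambda(y,t+n)$. Divide $\mathcal Y$ into $O_{\delta_1}(1)$ classes, in each of which both $S_y$ and $R_y$ vary by at most $\delta_1$.

The map $g\mapsto a_{-k}ga_k$ multiplies the entries $(1,2)$, $(1,3)$ and $(3,2)$ by $2^k$, $2^{\mu_1k}$ and $2^{\mu_2k}$, where
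$$
\mu_1=\frac{1+j}{1+i}>\frac12,\qquad \mu_2=\frac{i-j}{1+i},\qquad \mu_1+\mu_2=1 .
$$
It divides the transposed entries by the same factors. Fix one basis $R$ from a class. For $y$ in that class use the Gauss decomposition
$$
R_yR^{-1}=U_yZ_yV_y ,
$$
in which all three factors are $\Id+O(\delta_1)$. Here $Z_y$ commutes with every $a_k$, while $U_y$ and $V_y$ lie in the unipotent groups that are respectively contracted and expanded by $g\mapsto a_{-k}ga_k$ for $k>0$. Thus $V_y-\Id$ is supported on the three entries above, and its $(3,2)$ entry is zero if $i=j$. On this group the $(1,3)$ and $(3,2)$ entries are additive homomorphisms.

Subdivide each class into \emph{cells}, in which these two entries of $V_y$ vary by at most $\delta_12^{-\mu_1n}$ and $\delta_12^{-\mu_2n}$ respectively. There are $O_{\delta_1}(2^n)$ cells.

Let $y,y'$ share a cell, and put $g=R_{y'}R_y^{-1}$. Let $\eta_0\ll\delta_1$ be the $(1,2)$ entry of $V_{y'}V_y^{-1}$. Conjugating each factor of $g=U_{y'}Z_{y'}(V_{y'}V_y^{-1})Z_y^{-1}U_y^{-1}$ gives
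\begin{equation}\label{back}
a_{-k}ga_k=\bar u(2^k\eta_0)+O(\delta_1)\qquad\text{if }0\le k\le n\text{ and }2^k|\eta_0|\le\tau .
\end{equation}
This matrix takes $\Lambda(y,t+n-k)$ to $\Lambda(y',t+n-k)$. If $2^n|\eta_0|\ge\tau$, choose a real $k$ with $2^k|\eta_0|=\tau$. Then $k\ge2D$ because $\delta_1$ is small, and the lemma follows.

Suppose instead that $2^n|\eta_0|<\tau$ whenever $y$ and $y'$ share a cell. By \eqref{back}, $g_0=a_{-n}ga_n$ is $\Id+O(\tau)$. The integer matrix $S_{y'}^{-1}g_0S_y$ is then close to $\Id$, so it equals $\Id$. Hence $g_0=S_{y'}S_y^{-1}$. Since $g$ is bounded,
\begin{equation}\label{entries}
|(S_{y'}S_y^{-1})_{21}|\ll2^{-n},\qquad |(S_{y'}S_y^{-1})_{31}|\ll2^{-n/2}.
\end{equation}

If $y$ and $y'$ have the same index $\alpha$, the first bound gives $|\xi_y-\xi_{y'}|\ll2^{-n}$. So a cell involving only one index has $O(1)$ points.

If the indices $\alpha$ and $\alpha'$ differ, let $(e_1,e_2,e_3)$ be the third row of $G_{\alpha'}G_\alpha^{-1}$. Lemma \ref{Lmany} gives $\max\{|e_1|,|e_2|\}\gg2^{-100m}$. The second bound in \eqref{entries} reads $|e_1-e_2\xi_y|\ll2^{-n/2}$. For each pair of indices this confines $\xi_y$ to an interval of length $\ll2^{100m-n/2}$. Hence the cells involving several indices contain $\ll2^{102m+n/2}\le2^n$ points in all.

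Therefore $\#\mathcal Y\ll_{\delta_1}2^n$. For large $m$ this contradicts \eqref{lower}.
\end{proof}

\subsection{Proof of Proposition \ref{Ptwin}}

Take $y,y',t_1,\eta$ from Lemma \ref{Lpair}. Since $y$ lies in central children, there is a point $x^+=y+2^{-t_1}\xi\in\KK$ with $2^{-2D}\le|\xi|\le1$, and we may choose the sign of $\xi$. Put
$$
\xi'=\frac{\xi}{1-\eta\xi},\qquad x'=y'+2^{-t_1}\xi' .
$$
Direct multiplication gives
$$
g:=u(\xi')\bar u(\eta)u(-\xi)=
\begin{pmatrix}1-\eta\xi&\eta&0\\0&(1-\eta\xi)^{-1}&0\\0&0&1\end{pmatrix}.
$$
Fix $k_0$ large in terms of $\delta$. By \eqref{lin} and Lemma \ref{Lpair},
\begin{equation}\label{shadow}
\Lambda(x',t_1+k)=h_k\,(a_kga_{-k})\,\Lambda(x^+,t_1+k)\qquad(0\le k\le k_0),
\end{equation}
where $h_k$ is as close to $\Id$ as we wish, provided that $\delta_1$ is small and $s$ is large.

Define $\vartheta$ by $2^{-\vartheta/2}=1-\eta\xi$. Then $a_kga_{-k}=a_\vartheta b_{-\kappa\vartheta}+O(2^{-k})$. So the identity in \eqref{twin} holds with
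$$
s^+=t_1+k_0,\qquad s'=s^+-\vartheta,\qquad \theta=-\kappa\vartheta=2\kappa\log(1-\eta\xi).
$$
We have $2^{-2D}\tau\ll|\theta|\le2\tau$, and the sign of $\xi$ determines the sign of $\theta$.

Up to level $t_1$, the depth bound follows from Lemma \ref{Llip} and $y'\in\KK$. After that it follows from \eqref{shadow}.

For goodness, choose $L$ with $\ve L$ much larger than $k_0$. Lemma \ref{Llip}, applied to $y'$ at level $t_1$, gives the required bound for $|l|>L$. For $|l|\le L$ use \eqref{shadow}. The matrix $a_kga_{-k}$ is bounded and commutes with $b_l$, and $b_lh_kb_{-l}$ is close to $\Id$ when $\delta_1$ is small. So $x'$ inherits the bound of $x^+$ up to $O(1)$. \qed

\section{The finale}

\subsection{Copying an orbit}

\begin{lemma}\label{Lcopy}
Fix $T,\delta>0$ and $0<\ve'<\ve''$. Suppose that $\Lambda(z,t)=hb_\theta\Lambda(x,s)$ with $|\theta|\le9$, and that $z$ is $(2D,\ve')$-good at level $t$. For $y=x+2^{-s}\xi$ with $|\xi|\le3$, define the \emph{copy} $\tilde y=z+2^{-t}\xi$. If $h$ is close enough to $\Id$ and $s,t$ are large enough, then for $0\le k\le T$:
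\begin{enumerate}
\item $\Lambda(\tilde y,t+k)=h_kb_\theta\Lambda(y,s+k)$, where $h_k=a_kh_0a_{-k}$ and $|h_k-\Id|<\delta$;
\item if $y$ is $(3D/2,\ve'')$-good at level $s+k$, then $\tilde y$ is $(2D,\ve'')$-good at level $t+k$.
\end{enumerate}
The identity in Part 1 matches integer triples in a way that does not depend on $\xi$ or $k$.
\end{lemma}

\begin{proof}
The hypothesis says that $a_tM(z)g=hb_\theta a_sM(x)$ for some $g\in SL_3(\ZZ)$. Apply \eqref{lin} to both sides and use $b_\theta u(\xi)=u(\xi)b_\theta$. This gives Part 1, with the triples matched by $g$.

For Part 2, choose $L$ with $(\ve''-\ve')L$ much larger than $T+1$. For $|l|>L$ apply Lemma \ref{Llip} to $z$. For $|l|\le L$ apply Part 1 with $\delta$ small in terms of $L$. It shows that the depths for $\tilde y$ and $y$ differ by $O(1)$.
\end{proof}

\subsection{Tuning the constant}

\begin{proposition}\label{Ptune}
For every $\zeta>0$ there is $T$ with the following property. Let $x\in\KK$, and let $s$ be a sufficiently large late level. There are a primitive triple $P$ and a $(2D,4\ve)$-good interval $I'$ of level $t\in[s,s+T]$, within $10\cdot2^{-s}$ of $x$, such that for all $z\in I'$:
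\begin{enumerate}
\item the value of $P$ at $z$ is within $\zeta$ of $c$;
\item only multiples of $P$ are dangerous for $z$ at levels in $[s,t]$.
\end{enumerate}
The height of $P$ tends to infinity with $s$.
\end{proposition}

\begin{proof}
Put $\varphi=\varphi_{f'(x)}$ if $i=j$, and $\varphi=\varphi_0$ otherwise. Use the negative sign in the simultaneous case and the positive sign in the dual case. For $\theta$ of this sign, $b_\theta$ multiplies $v_1$ and $v_2$ by $2^{|\theta|/2}$. So every $v$ as in Part 1 of Lemma \ref{Ldip} satisfies
\begin{equation}\label{ivt}
\varphi(v)<c<\varphi(b_\theta v)\qquad\text{for }8\le|\theta|\le9 .
\end{equation}
These vectors $v$ form a compact set. Choose $\tau$ so small that changing $\theta$ by at most $2\tau$, within $|\theta|\le9$, changes $\varphi(b_\theta v)$ by less than $\zeta/2$. Take $\tau'$ from Proposition \ref{Ptwin}, and put $N=\lceil8/\tau'\rceil$. Let $T_*=60\omega+m_*D$, where the integer $m_*\ge10$ is large in terms of $\zeta$ and $c$.

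\medskip
\noindent$\bullet$ \emph{A model point.} Start from $(x_0,s_0)=(x,s)$. For $k=1,\dots,N$ apply Proposition \ref{Ptwin} to $(x_{k-1},s_{k-1})$ with an accuracy $\delta_k$. Write $(x_k,s_k)$, $(x_k',s_k')$, $\theta_k$ and $T_k$ for the resulting $(x^+,s^+)$, $(x',s')$, $\theta$ and $T$.

Apply Lemma \ref{Ldip} at $(x_N,s_N)$ to get $P_0$ and $J'$. Then apply Lemma \ref{Ltree} to $J'$. Take a kept interval $J''\subset J'$ of level $s_N+T_*$, and a point $y\in J''$ of the new limit set. This point is $(D,3\ve)$-good at level $s_N+T_*$. By (D1), Part 2 of Lemma \ref{Ldip} holds on $J''$ for all $0\le k\le T_*$.

Let $v$ be the image of $P_0$ in $\Gamma(y,s_N)$. By \eqref{ivt} there is $n\le N$ such that $\Theta=\theta_1+\dots+\theta_n$ satisfies
\begin{equation}\label{hit}
|\Theta|\le9,\qquad|\varphi(b_\Theta v)-c|<\zeta/2 .
\end{equation}

\medskip
\noindent$\bullet$ \emph{The actual point.} Put $\Theta_k=\theta_1+\dots+\theta_{\min\{k,n\}}$. We construct $(z_k,t_k)$ such that $z_k$ is $(2D,(2+k/N)\ve)$-good at level $t_k$ and
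\begin{equation}\label{rel}
\Lambda(z_k,t_k)=h_kb_{\Theta_k}\Lambda(x_k,s_k),\qquad|h_k-\Id|<\delta_k' .
\end{equation}
Start with $(z_0,t_0)=(x,s)$ and $h_0=\Id$. If $k\le n$, let $z_k$ be the copy of $x_k'$ under the relation for $k-1$, and put $t_k=t_{k-1}+s_k'-s_{k-1}$. If $k>n$, use $(x_k,s_k)$ in place of $(x_k',s_k')$. Lemma \ref{Lcopy} and \eqref{twin} give both required properties.

The accuracies are fixed in advance, in reverse order. First choose $\delta_N'$ so that Lemma \ref{Lcopy} applies with $T_*$, to the accuracy needed below. Given $\delta_k'$, choose $\delta_k$ much smaller than it. This determines $T_k$. Then choose $\delta_{k-1}'$ so that Lemma \ref{Lcopy} applies with $T_k$, with accuracy $\delta_k$ and with $\ve''-\ve'=\ve/N$. Finally take $s$ large. There is no circularity, because $N$ does not depend on the accuracies.

\medskip
\noindent$\bullet$ \emph{Conclusion.} Let $I'$ be the copy of $J''$ under \eqref{rel} for $k=N$. It has level $t=t_N+T_*$ and is $(2D,4\ve)$-good by Lemma \ref{Lcopy}. Let $P$ be the triple matched with $P_0$.

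Let $z\in I'$. Then $|z-z_k|\le6\cdot2^{-t_k}$ for every $k$. By Lemmas \ref{Llip} and \ref{Lcopy}, the lattices of $z$ have depth at most $D+O(1)$ at all levels in $[s,t_N]$. So nothing is dangerous at those levels.

At levels in $[t_N,t]$, the lattices of $z$ are obtained from those of a point of $J''$ by matrices close to $b_\Theta$. The inverses of these matrices take $c^{-\ve/2}\BB(H_0)$ into $c^{-\ve}\BB(H_0)$. This proves Part 2.

Finally, the image of $P$ in $\Gamma(z,t_N)$ is as close to $b_\Theta v$ as we wish, since $T_*$ is large and $\delta_N'$ is small. As $s\to\infty$, the number $\beta$ attached to $(z,t_N)$ approaches the one used to define $\varphi$. So Part 1 follows from \eqref{hit}. The first two coordinates of this image are bounded away from zero in terms of $c$, so the height of $P$ tends to infinity with $s$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{build}

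Let $\zeta_n\to0$, and let $T_n$ be the number that Proposition \ref{Ptune} attaches to $\zeta_n$. Choose a rapidly increasing sequence $S_n$. By (R) there is a $(2D,4\ve)$-good interval, and we start from it.

In round $n$, apply Lemma \ref{Ltree} to each current interval, and descend to the first splitting level that is at least $S_n$. This level is late. In each kept interval $J$ of this level, choose a point of the limit set that lies in a central child of $J$. Apply Proposition \ref{Ptune} to this point with $\zeta_n$, at the level $2D$ greater than that of $J$. We obtain a triple and a $(2D,4\ve)$-good interval $I'\subset J$. These intervals $I'$ begin the next round. Let $E$ be the limit set of the whole construction.

Let $z\in E$, and let $P_1,P_2,\dots$ be its triples. Their heights tend to infinity, and their values at $z$ tend to $c$. Outside the ranges of levels covered by Proposition \ref{Ptune}, the depth is at most $4D$. So by (D1) and (D2),
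\begin{equation}\label{only}
\text{a triple of large height and value $O(c)$ at $z$ is a multiple of some $P_n$.}
\end{equation}
The value of $mP_n$ is at least $|m|$ times that of $P_n$. Hence $\cc(z,f(z))=c$ in the simultaneous case, and $\cc^*(z,f(z))=c$ in the dual case.

It remains to bound $\dim E$. Put $\gamma=\ve/100$ and
$$
d_0=1+D^{-1}\log\big(1-2^{1-D/100}\big)>1-c^{\gamma}.
$$
Each splitting keeps at least $2^{d_0D}$ children. Distribute mass equally among kept children. The passage from $J$ to $I'$ in round $n$ skips at most $T_n+2D$ levels, and we may arrange that $\sum_{k\le n}(T_k+2D)=o(S_n)$. Then every interval of level $s$ has mass at most $2^{-(d_0-o(1))s}$. The mass distribution principle gives $\dim E\ge d_0$. The map $z\mapsto(z,f(z))$ is bi-Lipschitz, so both theorems follow. \qed

\section{Proofs of Corollary \ref{Cor} and Theorem \ref{T3}}

\begin{proof}[Proof of Corollary \ref{Cor}]
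Take the dual case, with $i=j=1/2$ and $f(x)=x^2$ on $(0,1/2)$. Then $F$ is a polynomial of height $H(F)=\max\{|A|,|B|,|C|\}$, and
$$
A=F'-2xB,\qquad C=F-xF'+x^2B .
$$
In the proof of Proposition \ref{Ptune}, replace $\varphi$ by
$$
\tilde\varphi(v)=|v_1/v_2|\,\max\{|v_3|,\ |v_2-2xv_3|,\ |xv_2-x^2v_3|\}^3 .
$$
For $|v_3|\le|v_2|$ we have $\varphi_0/8\le\tilde\varphi\le8\varphi_0$, so \eqref{ivt} still holds. The function $\tilde\varphi$ is continuous near the compact set of vectors that occur. There it equals $H(F)^3|F/F'|+o(1)$ as the level grows.

We therefore obtain a set $E$ as before. At each $z\in E$, statement \eqref{only} holds, and the special polynomials $F_n$ satisfy
$$
H(F_n)^3\,|F_n(z)/F_n'(z)|\to c,\qquad |F_n'(z)|\asymp H(F_n)\to\infty .
$$
So $F_n$ has a real root $\alpha_n$ with $H(F_n)^3|z-\alpha_n|\to c$, and any other root is at distance $\gg1$ from $z$. Since $H(\alpha_n)\ll H(F_n)$, infinitely many $\alpha$ satisfy $H(\alpha)^3|z-\alpha|\ll c$.

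Conversely, let $\alpha$ be any such number of large height. Its minimal polynomial has value $O(c)$ at $z$. By \eqref{only} it is $\pm F_n$ for some $n$. Then $\alpha=\alpha_n$ and $H(\alpha)=H(F_n)$. So the lower limit equals $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use two known properties of absolute winning sets; see \cite[Lemma 1.2]{BNY}. They are preserved by $C^{(1)}$ diffeomorphisms, so the reductions of \S2 are allowed. They also meet the support of any Ahlfors regular measure in a set of full dimension in that support.

Run the construction of \S\ref{build} inside the given interval, with every $\zeta_n$ equal to $\min\{\zeta,c/2\}$. Then $|\cc(z,f(z))-c|\le\zeta$ for all $z\in E$. The numbers $T_n$ are now bounded, and any $k$ consecutive levels meet only $o(k)$ rounds.

Fix $d_1$ with $1-c^\gamma<d_1<d_0$, and then a large $k$. Every small ball centred in $E$, of radius $\rho$, contains $\lceil2^{d_1k}\rceil$ disjoint balls centred in $E$ of radius $2^{-k}\rho$. Iterate this choice, giving equal mass to the balls of each generation. The result is an Ahlfors regular measure supported in $E$, of dimension at least $d_1$. Hence $\dim(W\cap E)\ge d_1$.
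\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} J.~An, V.~Beresnevich, S.~Velani. Badly approximable points on planar curves and winning. \emph{Adv. Math.}, 324:148--202, 2018.

\bibitem{BHNS} D.~Badziahin, S.~Harrap, E.~Nesharim, D.~Simmons. Schmidt games and Cantor winning sets. \emph{Ergodic Theory Dynam. Systems}, 45:71--110, 2025.

\bibitem{BV} D.~Badziahin, S.~Velani. Badly approximable points on planar curves and a problem of Davenport. \emph{Math. Ann.}, 359:969--1023, 2014.

\bibitem{BdS} P.~Bandi, N.~de Saxc\'e. Hausdorff dimension and exact approximation order in $\RR^n$. arXiv:2312.10255.

\bibitem{Ber} V.~Beresnevich. Badly approximable points on manifolds. \emph{Invent. Math.}, 202:1199--1240, 2015.

\bibitem{BNY} V.~Beresnevich, E.~Nesharim, L.~Yang. Winning property of badly approximable points on curves. \emph{Duke Math. J.}, 171:2841--2880, 2022.

\bibitem{BNY2} V.~Beresnevich, E.~Nesharim, L.~Yang. $\bad(\mathbf w)$ is hyperplane absolute winning. \emph{Geom. Funct. Anal.}, 31:1--33, 2021.

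\bibitem{Bug} Y.~Bugeaud. Sets of exact approximation order by rational numbers. \emph{Math. Ann.}, 327:171--190, 2003.

\bibitem{CWZ} Y.~Cheung, Z.~W.~Wang, R.~Zhang. Existence of a Hall ray in two-dimensional Lagrange spectra. Preprint arXiv:2609.23464.

\bibitem{DS} S.~Datta, L.~Shao. Hyperplane winning for bad in manifolds. Preprint arXiv:2610.12037.

\bibitem{Dav} H.~Davenport. A note on Diophantine approximation. II. \emph{Mathematika}, 11:50--58, 1964.

\bibitem{Hall} M.~Hall. On the sum and product of continued fractions. \emph{Ann. of Math. (2)}, 48:966--993, 1947.

\bibitem{HW} \emph{Hall's ray and level sets in weighted Lagrange spectra}. Preprint arXiv:2612.44598.

\bibitem{Kl} D.~Kleinbock. Density of the multidimensional Lagrange spectrum. Preprint arXiv:2608.30735.

\bibitem{KM} D.~Kleinbock, G.~Margulis. Flows on homogeneous spaces and Diophantine approximation on manifolds. \emph{Ann. of Math. (2)}, 148:339--360, 1998.

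\bibitem{LM} E.~Lindenstrauss, A.~Mohammadi. Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$. \emph{Invent. Math.}, 231:1141--1237, 2023.

\bibitem{Yang} L.~Yang. Badly approximable points on manifolds and unipotent orbits in homogeneous spaces. \emph{Geom. Funct. Anal.}, 29:1194--1234, 2019.

\end{thebibliography}
\end{document}
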